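\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dd}{\mathbf d}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\pp}{\mathfrak p}
\newcommand{\mk}{\mathtt{mark}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}
\pagestyle{plain}
\title{The quiver Durfee identity for weighted strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Quiver Durfee Identity of R.~Rim\'anyi--A.~Weigandt--A.~Yong writes the generating series of multipartitions as a sum over lacing diagrams. Its exponent of $q$ depends on a list of permutations. We attach an exponent to every generic real weighting of the strands, and prove that the identity holds if and only if the weighting avoids one pattern on six indices. The resulting exponents are all the pair-counting statistics that satisfy the cohomological form of the identity. The proof reduces arbitrary diagrams to diagrams with three strands, and this reduction works for every root system. For exponents that do not come from a weighting, we show that no bounded number of strands suffices.
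\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to place the Quiver Durfee Identity of \cite{RWY} in a larger family, and to decide exactly which members of that family are true.

\subsection{Laces, weights and hexagons}

A {\bf lacing diagram} has $n$ columns of vertices and a partial matching between each two neighboring columns. Its components are {\bf strands}. A strand has {\bf type} $[i,j]$ if its {\bf start} is column $i$ and its {\bf end} is column $j$. Up to permuting vertices within columns, a diagram is determined by the numbers $m_{[i,j]}$ of strands of each type. We call this data a {\bf class} $\eta$. The column sizes form its dimension vector ${\bf dim}(\eta)=\dd$. Put
\[(q)_a=\prod_{k=1}^a(1-q^k),\qquad (q)_{\dd}=\prod_k (q)_{\dd(k)},\qquad (q)_\eta=\prod_{i\le j}(q)_{m_{[i,j]}}.\]
We ask which statistics $r$ satisfy
\begin{equation}\label{eqn:main}
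\frac1{(q)_{\dd}}=\sum_{{\bf dim}(\eta)=\dd}\frac{q^{r(\eta)}}{(q)_\eta}.
\end{equation}
The basic case, with $n=2$, is the classical Durfee rectangle identity
\begin{equation}\label{eqn:durfee}
\frac1{(q)_a(q)_b}=\sum_{c=0}^{\min(a,b)}\frac{q^{(a-c)(b-c)}}{(q)_{a-c}(q)_{b-c}(q)_c}.
\end{equation}

Two strands {\bf abut} if their types are $[i,j]$ and $[j+1,k]$. For $i<i'\le j<j'$, the {\bf crossing} pair $\{[i,j],[i',j']\}$ and the {\bf nested} pair $\{[i,j'],[i',j]\}$ are {\bf swaps} of one another. A {\bf rule} marks one of these two pairs, for each such quadruple. The statistic of a rule is
\[r(\eta)=\#\{\text{abutting pairs of strands}\}+\mk(\eta),\]
where $\mk(\eta)$ is the number of pairs of strands whose types form a marked pair.

A {\bf weight} $\omega$ assigns a real number $\omega[i,j]$ to each type, so that a pair and its swap never have the same total weight. Marking the heavier of the two gives a rule. Denote its statistic by $r_\omega$.

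Take starts $i_1<i_2<i_3$ and ends $j_1<j_2<j_3$ with $i_2\le j_1$ and $i_3\le j_2$. If $i_3>j_1$, set $\omega[i_3,j_1]=-\infty$. For $a<b$, the three values
\[\omega[i_a,j]-\omega[i_b,j]\qquad (j=j_1,j_2,j_3)\]
are distinct. The end giving the median value is the {\bf middle} of $\{i_a,i_b\}$. The six indices form a {\bf hexagon} if the three pairs of starts have three different middles.

\begin{theorem}[Weighted Quiver Durfee Identity]\label{thm:main}
Let $\omega$ be a weight and $r=r_\omega$. Each coefficient of the left side of (\ref{eqn:main}) is at most the corresponding coefficient of the right side. The following are equivalent:
\begin{itemize}
\item[(a)] (\ref{eqn:main}) holds for every $\dd$;
\item[(b)] (\ref{eqn:main}) holds whenever $\dd$ is the dimension vector of a class with three strands;
\item[(c)] $\omega$ has no hexagon.
\end{itemize}
\end{theorem}

\begin{example}[Relationship to the Quiver Durfee Identity]
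Let $\mathbf w=(w^{(1)},\dots,w^{(n)})$, where $w^{(k)}\in\mathfrak S_k$ fixes $k$. After cancelling factors in each summand, \cite[Theorem~1.1]{RWY} is (\ref{eqn:main}) for a statistic $r_{\mathbf w}$; see \cite[Corollary~1.4]{RWY}. This is the statistic of the rule that marks $\{[a,j],[b,j']\}$, for $a,b\le j<j'$, when $a$ is to the left of $b$ in $w^{(j+1)}$. Set $\omega[i,n]=0$ and
\[\omega[i,j]=-n^{-j}\cdot(\text{position of $i$ in $w^{(j+1)}$})\qquad (j<n).\]
For $a\ne b$, the number $|\omega[a,j]-\omega[b,j]|$ strictly decreases in $j$. Hence $r_\omega=r_{\mathbf w}$, and $j_1$ is never a middle. So Theorem~\ref{thm:main} contains that identity for every $\mathbf w$.\qed
\end{example}

\begin{example}[Nonattacking kings]
Let $Z$ be a set of pairs $(a,b)$ with $1\le a<b<n$, any two of which differ by at least $2$ in some coordinate. Let
\[\omega[i,j]=3ij-4\cdot\#\{(a,b)\in Z: a<i,\ b<j\}.\]
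A $u\times v$ block with $uv>1$ contains at most $2uv/3$ elements of $Z$. So the crossing pair is always the heavier one, except for the quadruples $(a,a+1,b,b+1)$ with $(a,b)\in Z$. Three starts and three ends contain at most one exception. Thus two of the three middles equal $j_2$, and (\ref{eqn:main}) holds.

For $r_{\mathbf w}$, the choice between crossing and nested does not depend on $j'$. For its left-right mirror image, it does not depend on $i$. Our statistic is therefore of neither kind once $Z$ has an element with $a>1$ and $b<n-1$.\qed
\end{example}

\begin{example}[A hexagon]\label{exa:hex}
Let $n=4$. Give $[1,3]$ and $[2,4]$ weight $1$, and all other types weight $0$. For the ends $2,3,4$, the pairs of starts $\{1,2\},\{1,3\},\{2,3\}$ have middles $2,3,4$. The classes with these starts and ends are:
\[\begin{array}{|c|c|}\hline
\eta&\mk(\eta)\\ \hline
{[1,2],\ [2,3],\ [3,4]}&0\\
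{[1,3],\ [2,2],\ [3,4]}&2\\
{[1,4],\ [2,2],\ [3,3]}&0\\
{[1,2],\ [2,4],\ [3,3]}&2\\ \hline
\end{array}\]
Without a hexagon, the four values would be $0,1,1,2$ in some order. Here (\ref{eqn:main}) fails for $\dd=(1,2,2,1)$.\qed
\end{example}

One would like the equivalence of (a) and (b) to hold for all rules. It does not, even if three is replaced by any other constant.

\begin{theorem}\label{thm:nobound}
Let $p\ge4$ be even and $n=2p-1$. There is a rule whose statistic satisfies (\ref{eqn:main}) whenever $\dd$ is the dimension vector of a class with fewer than $p$ strands, but not for $\dd=(1,2,\dots,p,\dots,2,1)$.
\end{theorem}

Earlier identities of this shape have two main sources. The first is geometry. For a Dynkin quiver, M.~Reineke's identity \cite{Rei} has the orbit codimension as exponent; see R.~Rim\'anyi \cite{Rim13} and J.~Allman \cite{All}. The second is iteration of Durfee decompositions, as in \cite{RWY}. A.~Milas \cite{Mil} obtains a further expansion in type $D$ by iterating (\ref{eqn:durfee}), and Rim\'anyi \cite{Rim26} uses iterated decompositions to prove B.~Keller's $A_2\square A_2$ identity bijectively. These works treat particular exponents. We know of no earlier necessary and sufficient condition on the exponent. Unlike the proof in \cite{RWY}, ours is algebraic rather than bijective.

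\subsection{Restriction maps and root systems}\label{sec:restriction}

Let $V\subset\NN^n$ be a finite set of nonzero vectors, no two proportional. We view $m\in\NN^V$ as a multiset with $|m|$ {\bf parts}, and put ${\bf dim}(m)=\sum m_vv$ and $(q)_m=\prod(q)_{m_v}$. When $V$ consists of the indicator vectors of intervals, $m$ is a class of lacing diagrams. Let
\[\Lambda_{\dd}=\bigotimes_k\CC[x_{k,1},\dots,x_{k,\dd(k)}]^{\mathfrak S_{\dd(k)}},\qquad
\Lambda_m=\bigotimes_v\CC[t_{v,1},\dots,t_{v,m_v}]^{\mathfrak S_{m_v}}.\]
These polynomial rings have Hilbert series $1/(q)_{\dd}$ and $1/(q)_m$. For ${\bf dim}(m)=\dd$, the {\bf restriction map} $\rho_m:\Lambda_{\dd}\to\Lambda_m$ substitutes for the variables $x_{k,\bullet}$ the list in which each $t_{v,a}$ occurs $v(k)$ times. Given a total order $\prec$ on the $m$ of dimension $\dd$, define
\[I_m=\{\rho_m(f): f\in\Lambda_{\dd},\ \rho_{m'}(f)=0\text{ for all }m'\prec m\}.\]

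A statistic $r$ on classes is {\bf perfect} if, for each $\dd$, there is a total order for which every $I_\eta$ is a nonzero principal ideal of $\Lambda_\eta$, generated in degree $r(\eta)$. The $I_\eta$ are the graded pieces of a filtration of $\Lambda_{\dd}$, so a perfect statistic satisfies (\ref{eqn:main}). This is the cohomological form of the identity. It is modeled on the quiver case \cite{Rim13}, where $\rho_\eta$ is restriction to an orbit in equivariant cohomology and the generator is the Euler class of the normal bundle.

Say that $r$ {\bf counts pairs} if $r(\eta)$ is the number of pairs of strands whose types belong to a fixed list of pairs. The next result assumes neither a weight nor a rule.

\begin{theorem}\label{thm:perfect}
A statistic that counts pairs is perfect if and only if it equals $r_\omega$ for a weight $\omega$ with no hexagon.
\end{theorem}

One question remains open here: we have not decided whether a pair-counting statistic can satisfy (\ref{eqn:main}) for all $\dd$ without being perfect.

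Return to a general $V$. A total order $\prec$ on $\NN^V$ is {\bf admissible} if it is preserved by addition, and each one-part multiset $\{v\}$ is the first of its dimension. Let $c_{uv}$ be the least degree of a nonzero element of $I_{\{u,v\}}$; we show below that there is such an element. Define
\[r_\prec(m)=\sum_{\{u,v\},\,u\ne v}c_{uv}m_um_v+\sum_v c_{vv}\binom{m_v}2.\]

\begin{theorem}\label{thm:roots}
Suppose $V$ contains the unit vectors.
\begin{itemize}
\item[(a)] For every admissible order, coefficientwise,
\[\frac1{(q)_{\dd}}\le\sum_{{\bf dim}(m)=\dd}\frac{q^{r_\prec(m)}}{(q)_m}.\]
Equality holds for all $\dd$ if and only if it holds for the sums of at most three elements of $V$, repetitions allowed.
\item[(b)] If $V$ is the set of positive roots of a finite reduced crystallographic root system, written in the basis of simple roots, then some admissible order gives equality for all $\dd$.
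\end{itemize}
\end{theorem}

Filtering symmetric polynomials by restriction to diagonals goes back to B.~Feigin--A.~Stoyanovsky \cite{FS}. I.~Dumanski--E.~Feigin--I.~Makedonskyi--I.~Makhlin \cite{DFMM} combine it with monomial orders to study arc spaces of toric varieties. Our reduction to three parts is analogous to the theorem of V.~Guillemin--C.~Zara \cite{GZ} that tests the existence of triangular bases for a GKM graph on its two-dimensional slices. The step that we iterate in (b) is, on generating series, the linking operation of T.~Ekholm--P.~Kucharski--P.~Longhi \cite{EKL}.

\section{Proof of Theorem~\ref{thm:main}}

The {\bf margins} $(\alpha,\beta)$ of a class record the number $\alpha_k$ of strands starting at $k$ and the number $\beta_k$ ending at $k$. They determine $\dd$. The number of edges between columns $k$ and $k+1$ is
\begin{equation}\label{eqn:edges}
e_k=\dd(k)-\beta_k=\dd(k+1)-\alpha_{k+1}.
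\end{equation}
Write $\qb ab=(q)_a/((q)_b(q)_{a-b})$. For margins of some class, put
\[T(\alpha,\beta)=\sum_{\eta}\frac{q^{\mk(\eta)}}{(q)_\eta},\qquad
H(\alpha,\beta)=\prod_k\frac1{(q)_{\alpha_k}}\qb{\dd(k)}{\beta_k}=\prod_k\frac1{(q)_{\beta_k}}\qb{\dd(k)}{\alpha_k},\]
where the sum is over the classes with these margins. The two products agree by (\ref{eqn:edges}). We prove a refinement of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:margins}
For the rule of a weight $\omega$, we have $H(\alpha,\beta)\le T(\alpha,\beta)$ coefficientwise. If $\omega$ has no hexagon, equality always holds. If it has one, equality fails for the margins given by its three starts and three ends.
\end{theorem}

A class has $\sum_k\beta_k\alpha_{k+1}$ abutting pairs. Margins of dimension $\dd$ correspond to independent choices $0\le e_k\le\min(\dd(k),\dd(k+1))$. So (\ref{eqn:durfee}) gives
\[\sum_{\alpha,\beta}q^{\sum\beta_k\alpha_{k+1}}H(\alpha,\beta)
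=\frac{(q)_{\dd}}{(q)_{\dd(1)}(q)_{\dd(n)}}\prod_{k=1}^{n-1}\frac1{(q)_{\dd(k)}(q)_{\dd(k+1)}}=\frac1{(q)_{\dd}}.\]
The same sum with $T$ in place of $H$ is the right side of (\ref{eqn:main}). Hence Theorem~\ref{thm:margins} implies Theorem~\ref{thm:main}.

\subsection{Reduction to three parts}

Let $V$ be as in Section~\ref{sec:restriction}, not necessarily containing the unit vectors. Fix an admissible order. Let
\[B_{\dd}=\Lambda_{\dd}\Big/\bigcap_{{\bf dim}(m)=\dd}\ker\rho_m,\]
and let $K_m\subseteq B_{\dd}$ be the common kernel of the $\rho_{m'}$ with $m'\prec m$. The ideals $K_m$ filter $B_{\dd}$, with quotients $I_m$. Each $\Lambda_m$ is a finite $\Lambda_{\dd}$-module, since every $t_{v,a}$ is a root of a monic polynomial over $\rho_m(\Lambda_{\dd})$.

\begin{proposition}\label{prop:three}
Coefficientwise,
\begin{equation}\label{eqn:hilb}
{\rm Hilb}(B_{\dd})\le\sum_{{\bf dim}(m)=\dd}\frac{q^{r_\prec(m)}}{(q)_m}.
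\end{equation}
Suppose every nonzero $B_{\dd}$ is Cohen--Macaulay, and equality holds for the sums of at most three elements of $V$. Then equality holds for all $\dd$.
\end{proposition}

\begin{proof}
Let $\pp\subset\Lambda_{\dd}$ be the ideal of the {\bf diagonal}, the line on which all variables are equal.

\noindent{\sf Away from the diagonal:}
Let $z$ be a closed point of ${\rm Spec}\,\Lambda_{\dd}$ off the diagonal. Its coordinates take distinct values $z_1,\dots,z_s$, where $s\ge2$. Let $\dd^a(k)$ be the number of coordinates $x_{k,\bullet}$ equal to $z_a$. A {\bf branch} is a tuple $\mu=(\mu^1,\dots,\mu^s)$ in $\NN^V$ with ${\bf dim}(\mu^a)=\dd^a$. Put $\Sigma\mu=\sum_a\mu^a$.

The points of ${\rm Spec}\,\Lambda_m$ over $z$ correspond to the branches with $\Sigma\mu=m$. By Hensel's lemma, the completion of $\Lambda_{\dd}$ at $z$ is that of $\bigotimes_a\Lambda_{\dd^a}$ at $(z_1,\dots,z_s)$. Likewise, the completion of $\rho_m$ has as its components the completions of the maps $\rho_\mu=\bigotimes_a\rho_{\mu^a}$ with $\Sigma\mu=m$. A hat denotes these completions.

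\begin{claim}\label{claim:local}
$\displaystyle \widehat{I_m}=\bigoplus_{\Sigma\mu=m}\Big(\bigotimes_aI_{\mu^a}\Big)^{\wedge}.$
\end{claim}
\begin{proof}
For every $m'$ choose a subspace $W_{m'}\subseteq K_{m'}$ that maps isomorphically onto $I_{m'}$. Each $f\in\bigotimes_aB_{\dd^a}$ is uniquely a sum of elements $f_\mu\in\bigotimes_aW_{\mu^a}$. We have $\rho_\nu(f_\mu)=0$ unless $\mu^a\preceq\nu^a$ for all $a$. Since $\prec$ is preserved by addition, these inequalities force $\mu=\nu$ or $\Sigma\mu\prec\Sigma\nu$.

By this triangularity, $f$ is killed by all $\rho_\nu$ with $\Sigma\nu\prec m$ exactly when $f_\nu=0$ for all such $\nu$. In that case $\rho_\mu(f)=\rho_\mu(f_\mu)$ for $\Sigma\mu=m$. These values range independently over the spaces $\bigotimes_aI_{\mu^a}$. The claim follows because completion is exact.
\end{proof}

\noindent{\sf One or two parts:}
If $|m|\le2$ then $\rho_m$ is onto. Indeed, for two distinct parts the first power sums give both variables, because the parts are not proportional. For one part, or two equal parts, power sums map to nonzero multiples of power sums. So $I_m$ is an ideal of $\Lambda_m$.

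Admissibility gives $I_{\{v\}}=\Lambda_{\{v\}}$. Apply Claim~\ref{claim:local} to $m=\{u,v\}$, at the image of a point where its two variables $t,t'$ differ. This shows $I_{\{u,v\}}\ne0$. That ideal is homogeneous, and is stable under adding a common constant to $t$ and $t'$. Hence it is generated by $(t-t')^{c_{uv}}$. In particular $c_{vv}$ is even.

For any $m$, let $\Delta_m\in\Lambda_m$ be the product of the factors $(t_{u,a}-t_{v,b})^{c_{uv}}$ over all unordered pairs of distinct variables. It is defined up to sign and has degree $r_\prec(m)$. Put $J_m=\Delta_m\Lambda_m$. We have shown that $I_m=J_m$ for $|m|\le2$. Claim~\ref{claim:local} also holds with $J$ in place of $I$, because the factors joining different $z_a$ are units.

We use the following standard fact \cite[Theorem~6.2.7]{BS}. For a finite module $M$ with $\pp M\neq M$, the local cohomology $H^i_\pp(M)$ vanishes for $i$ less than the $\pp$-depth of $M$. The preimage of the diagonal in ${\rm Spec}\,\Lambda_m$ is a line, so
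\begin{equation}\label{eqn:depth}
H^i_\pp(\Lambda_m)=H^i_\pp(J_m)=0\qquad\text{for }i<|m|-1.
\end{equation}

\noindent{\sf The inclusion $I_m\subseteq J_m$:}
Induct on $|m|$, and let $|m|\ge3$. By Claim~\ref{claim:local} and induction, the image of $I_m$ in $\Lambda_m/J_m$ is supported on the diagonal. So it lies in $H^0_\pp(\Lambda_m/J_m)$, which vanishes by (\ref{eqn:depth}).

This proves (\ref{eqn:hilb}). It also shows that equality for $\dd$ means that $I_m=J_m$ for all $m$ of dimension $\dd$.

\noindent{\sf Equality:}
Induct on $\sum_k\dd(k)$. By hypothesis we may assume that $B_{\dd}\neq0$ and that every $m$ of dimension $\dd$ has $|m|\ge4$. Then $B_{\dd}$ is a graded Cohen--Macaulay ring of dimension at least $4$, so $H^1_\pp(B_{\dd})=0$. The quotient $B_{\dd}/K_m$ embeds in $\bigoplus_{m'\prec m}\Lambda_{m'}$, so its $H^0_\pp$ vanishes. Therefore
\[H^1_\pp(K_m)=0\qquad\text{for every $m$ of dimension }\dd.\]

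Now use descending induction along $\prec$. The kernel $K'$ of $K_m\to I_m$ is filtered by the modules $I_{m'}=J_{m'}$ with $m'\succ m$. Since $|m'|\ge4$, (\ref{eqn:depth}) gives $H^2_\pp(K')=0$. The exact sequence
\[H^1_\pp(K_m)\to H^1_\pp(I_m)\to H^2_\pp(K')\]
shows that $H^1_\pp(I_m)=0$. By Claim~\ref{claim:local} and the induction on $\dd$, the module $J_m/I_m$ is supported on the diagonal. Hence it equals $H^0_\pp(J_m/I_m)$, which embeds in $H^1_\pp(I_m)=0$.
\end{proof}

\subsection{The ring of starts and ends}

We apply Proposition~\ref{prop:three} in $\NN^{2n}$. Represent the type $[i,j]$ by the sum of the $i$th and $(n+j)$th unit vectors. Elements of $\NN^V$ are then classes, and the margins $(\alpha,\beta)$ play the role of the dimension vector. Order classes by total weight, breaking ties lexicographically. This order is admissible.

A class with two strands comes first among those with its margins, unless it is a marked pair. So $c_{uv}=0$ for unmarked pairs. A marked pair is preceded only by its swap. Let $[i,j]$ be a strand of that swap. The variable of the start $i$ minus the variable of the end $j$ restricts to zero on the swap, but not on the marked pair. So $c_{uv}=1$ for marked pairs. Thus the right side of (\ref{eqn:hilb}) is $T(\alpha,\beta)$.

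\begin{claim}\label{claim:ring}
$B_{(\alpha,\beta)}$ is Cohen--Macaulay, with Hilbert series $H(\alpha,\beta)$.
\end{claim}
\begin{proof}
View $\Lambda_\alpha$ as the ring of coefficients of generic monic polynomials $S_k$ of degree $\alpha_k$. Put $Y_0=1$. For $k=1,\dots,n$ in turn, adjoin the coefficients of monic polynomials $E_k$ and $Y_k$, of degrees $\beta_k$ and $\dd(k)-\beta_k$, subject to
\[E_kY_k=Y_{k-1}S_k.\]
Step $k$ is a base change of the inclusion of $\mathfrak S_{\dd(k)}$-invariant polynomials into $(\mathfrak S_{\beta_k}\times\mathfrak S_{\dd(k)-\beta_k})$-invariant polynomials. So it is free of graded rank $\qb{\dd(k)}{\beta_k}$. The resulting ring $R$ is finite and free over $\Lambda_\alpha$. Hence it is Cohen--Macaulay, with Hilbert series $H(\alpha,\beta)$.

Division by the monic polynomials $E_k$ shows that the coefficients of the $S_k$ and $E_k$ generate $R$. So $R$ is a quotient of $\Lambda_{(\alpha,\beta)}$. Each $\rho_\eta$ factors through $R$: send $Y_k$ to the polynomial whose roots are the variables of the strands meeting both columns $k$ and $k+1$.

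It remains to see that an $f\in R$ killed by every $\rho_\eta$ is zero. Consider a point of ${\rm Spec}\,\Lambda_\alpha$ at which $\prod S_k$ has distinct roots. There are $\prod\binom{\dd(k)}{\beta_k}$ points of ${\rm Spec}\,R$ above it. This is the rank of $R$, so the fiber is reduced. Each of its points comes from some ${\rm Spec}\,\Lambda_\eta$: take a strand $[i,j]$ for each common root of $S_i$ and $E_j$. Thus $f$ is zero in the fiber. The coordinates of $f$ in a $\Lambda_\alpha$-basis therefore vanish on a dense set, and $f=0$.
\end{proof}

\subsection{Three strands}

We use the $q$-Vandermonde identity
\begin{equation}\label{eqn:vdm}
\sum_{a_1+\dots+a_s=a}q^{\sum_{k<l}a_k(b_l-a_l)}\prod_{k=1}^s\qb{b_k}{a_k}=\qb{b_1+\dots+b_s}{a}.
\end{equation}
Both sides count binary words by inversions; on the left, the word is cut into blocks of lengths $b_k$.

\begin{claim}\label{claim:three}
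For margins with at most three strands, $T=H$ if and only if the starts and ends do not form a hexagon.
\end{claim}
\begin{proof}
\noindent Case 1: there are at most two distinct starts, or at most two distinct ends.

By symmetry, consider starts. One start is trivial, so let them be $i<i'$. Strands ending before $i'$ are forced and belong to no marked pair. Order the ends $j\ge i'$ by $\omega[i,j]-\omega[i',j]$. Then (\ref{eqn:vdm}) gives
\[T=\prod_j\frac1{(q)_{\beta_j}}\cdot\qb{\dd(i')}{\alpha_{i'}}=H.\]

In the other cases, the starts are $i_1<i_2<i_3$ and the ends are $j_1<j_2<j_3$.

\noindent Case 2: $i_2>j_1$ or $i_3>j_2$.

The strand $[i_1,j_1]$, respectively $[i_3,j_3]$, is forced and shares no column with the others. Removing it multiplies both $T$ and $H$ by $1-q$, and Case~1 applies.

\noindent Case 3: $i_2\le j_1<i_3\le j_2$.

Here $(1-q)^3H=(1+q)^2$. There are four classes, and swaps join them in a square. Direct each side toward the lighter class, so that $\mk$ is the outdegree. Two opposite sides exchange the ends of $i_1$ and $i_2$. They point in opposite directions exactly when $j_1$ is the middle of $\{i_1,i_2\}$. The other two sides exchange the starts of $j_2$ and $j_3$. They point in opposite directions exactly when $\{i_1,i_3\}$ and $\{i_2,i_3\}$ have different middles. Neither of those middles is $j_1$.

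So a hexagon occurs exactly when both pairs of sides are opposed. All outdegrees then have the same parity, and $T\neq H$. Otherwise the outdegrees are $0,1,1,2$, and $T=H$.

\noindent Case 4: $i_3\le j_1$.

Here $(1-q)^3H=(1+q)(1+q+q^2)$, and the classes are the six bijections from starts to ends.

Suppose there is no hexagon, so that some end $j$ is never a middle. Let $k,l$ be the other ends. For $i\neq i'$, the pair $\{[i,j],[i',k]\}$ is marked if and only if $\{[i,j],[i',l]\}$ is. So the number of marked pairs containing the strand $[i,j]$ depends only on $i$. It takes the values $0,1,2$, according to the rank of $\omega[i,j]-\omega[i,k]$. The remaining pair contributes $1+q$. Thus $T=H$.

Suppose there is a hexagon. Relabel starts and ends by $\mathbb Z/3$, so that $a$ is the middle of $\{a+1,a+2\}$. Put $D_a(j)=\omega[a+1,j]-\omega[a+2,j]$. Then $D_0+D_1+D_2=0$. Let $\sigma_a$ be the common sign of $D_a(a)-D_a(a-1)$ and $D_a(a+1)-D_a(a)$. From the end $a$ to the end $a+1$, the functions $D_a,D_{a+1},D_{a+2}$ change with signs $\sigma_a,\sigma_{a+1},-\sigma_{a+2}$. For no $a$ can these three signs agree, so $\sigma_0=\sigma_1=\sigma_2$.

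The marking is therefore invariant under adding $1$ to all labels. Hence the three bijections $x\mapsto c-x$ have the same value of $\mk$. No coefficient of $(1+q)(1+q+q^2)$ exceeds $2$, so $T\ne H$.
\end{proof}

Proposition~\ref{prop:three} and Claims~\ref{claim:ring} and~\ref{claim:three} prove Theorem~\ref{thm:margins}, and with it Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:nobound}}

The {\bf crossing rule} marks all crossing pairs. It comes from the weight $\omega[i,j]=ij$, whose middles all equal $j_2$. So it satisfies (\ref{eqn:main}). We modify it on {\bf central} strands, meaning those that meet column $p$.

Cut the starts $1,\dots,p$ into pairs $X_s$ of consecutive integers, and the ends $p,\dots,2p-1$ into pairs $Y_s$ of consecutive integers. Indices are taken modulo $p/2$. Choose linear orders $<_s$ on these ends, and $<^t$ on these starts, as follows.
\begin{itemize}
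\item The two elements of each pair appear in their usual order.
\item In $<_s$, the elements between those of $Y_s$ are exactly those of $Y_{s+1}$. Every other pair is consecutive.
\item In $<^t$, the elements between those of $X_{t-1}$ are exactly those of $X_t$. Every other pair is consecutive.
\end{itemize}
For central strands with starts $X_s=\{i<i'\}$, mark $\{[i,j],[i',j']\}$ when $j<_sj'$. For central strands with ends $Y_t=\{j<j'\}$, mark it when $i<^ti'$. The two prescriptions agree where both apply. For all other quadruples, mark the crossing pair.

Let $T$ and $T_0$ denote the sums $T(\alpha,\beta)$ for this rule and for the crossing rule, where $(\alpha,\beta)$ are margins of central strands.

\begin{claim}\label{claim:unused}
If one of the $p$ starts or one of the $p$ ends is unused, then $T=T_0$.
\end{claim}
\begin{proof}
The order $<_s$ matters only while both starts in $X_s$ are used, and similarly for $<^t$. Suppose $X_s$ is consecutive in every order $<^t$ that matters. Then its two starts are interchangeable in any pair whose other strand starts outside $X_s$. By (\ref{eqn:vdm}), applied with the order $<_s$, we may merge the two starts into one, at the cost of a factor $\qb{\alpha_i+\alpha_{i'}}{\alpha_i}$. The same holds for ends.

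A pair with an unused element can be regarded as already merged. Once $X_s$ is merged, $Y_s$ can be merged. Once $Y_s$ is merged, $X_{s-1}$ can be merged. Going around the cycle we merge every pair, and what remains is the crossing rule. The same steps apply to $T_0$, with the same factors.
\end{proof}

\begin{claim}\label{claim:cycle}
If each of the $p$ starts and $p$ ends is used exactly once, then $T\ne T_0$.
\end{claim}
\begin{proof}
Each class gives a $2$-regular bipartite multigraph $G$ on the vertices $X_s,Y_t$, with one edge for each strand. Fix $G$ and sum $q^{\mk}$ over its classes. Pairs of strands on disjoint edges contribute a power of $q$ that depends only on $G$ and is the same for both rules. A double edge contributes $1+q$ for both rules.

On a cycle of length $\ell\ge4$, the strands are specified by one bit $b_x$ at each vertex $x$. This bit matches the two elements of $x$ with the two edges at $x$. Modulo $2$, the indicator that the two strands at $x$ form a marked pair is $b_x$ plus a constant. For our rule there are two exceptions:
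\begin{itemize}
\item if $x=X_s$ has neighbors $Y_s,Y_{s+1}$, it is $b_{X_s}+b_{Y_s}$ plus a constant;
\item if $x=Y_t$ has neighbors $X_{t-1},X_t$, it is $b_{Y_t}+b_{X_{t-1}}$ plus a constant.
\end{itemize}
Unless all $p$ vertices are exceptional, the map from bits to indicators is unitriangular. The cycle then contributes $(1+q)^\ell$ for both rules.

All vertices are exceptional for exactly one $G$, the cycle with edges $X_sY_s$ and $X_sY_{s+1}$. There the map is two-to-one onto the vectors of one parity. Our rule then gives $(1+q)^p\pm(1-q)^p$ in place of $(1+q)^p$.
\end{proof}

Whether a noncentral strand is counted with a central one depends on only one endpoint of the central strand, the one on the side where the noncentral strand lies. Hence the right sides of (\ref{eqn:main}) for the two rules differ by
\[\sum_{\alpha,\beta}N_{\alpha,\beta}(q)\big(T(\alpha,\beta)-T_0(\alpha,\beta)\big).\]
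Here $(\alpha,\beta)$ runs over margins of $\dd(p)$ central strands, and $N_{\alpha,\beta}$ is the sum over the noncentral strands.

If $\dd$ comes from a class with fewer than $p$ strands, then $\dd(p)<p$, and every term vanishes by Claim~\ref{claim:unused}. If $\dd=(1,\dots,p,\dots,1)$, only the margins of Claim~\ref{claim:cycle} survive. For those, $N_{\alpha,\beta}=1$. So the difference is nonzero.\qed

\section{Proof of Theorem~\ref{thm:perfect}}\label{sec:perfect}

In this section $V$ consists of the indicator vectors of intervals. Let $a,b$ be strands of $\eta$, with variables $t_a,t_b$. If they abut, let $\zeta$ be the class obtained by joining them. Then $\rho_\zeta(f)=\rho_\eta(f)|_{t_a=t_b}$. If they can be swapped, let $\zeta$ be the class obtained by swapping them. Then $\rho_\zeta(f)$ and $\rho_\eta(f)$ agree on $t_a=t_b$. In both cases,
\begin{equation}\label{eqn:divides}
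\zeta\prec\eta\quad\Longrightarrow\quad t_a-t_b\text{ divides every element of }I_\eta.
\end{equation}

$(\Leftarrow)$ Order the classes by number of strands, then by total weight, breaking ties arbitrarily. By (\ref{eqn:divides}), $I_\eta$ lies in the ideal generated by the product of $t_a-t_b$ over abutting and marked pairs. This product has degree $r_\omega(\eta)$. By Theorem~\ref{thm:main}, comparison of Hilbert series forces all these inclusions to be equalities.

$(\Rightarrow)$ Let $r$ be perfect and count pairs.

\noindent{\sf $r$ comes from a rule:}
The constant term of (\ref{eqn:main}) shows that exactly one class of each dimension has $r=0$. A single strand has $r=0$, so every abutting pair is counted. By (\ref{eqn:edges}), all classes of dimension $\dd$ without abutting pairs have the same margins. So, in the dimension of a nonabutting pair, the class with $r=0$ is that pair or its swap. Therefore a nonabutting pair with no swap is not counted, and of two swaps exactly one is counted.

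\noindent{\sf Swapping a marked pair gives an earlier class:}
Fix $\dd$ and an order witnessing that $r$ is perfect. Joining two abutting strands always gives an earlier class $\zeta$, since otherwise $I_\zeta=0$. Call a pair of strands {\bf descending} if swapping it gives an earlier class. By (\ref{eqn:divides}), $\eta$ has at most $\mk(\eta)$ descending pairs.

We show, by descending induction on $\eta$, that its marked pairs are exactly its descending pairs. Suppose swapping a pair of $\eta$ gives a later class $\zeta$. The new pair is descending in $\zeta$, hence marked by induction. So the original pair is unmarked. Thus all marked pairs of $\eta$ are descending, and the bound just given yields the converse.

\noindent{\sf The rule comes from a weight:}
For each quadruple, form the vector ``marked pair minus its swap'' in $\mathbb Z^V$. Suppose no linear functional is positive on all of these vectors. By Gordan's theorem of the alternative, some nontrivial nonnegative integer combination of them is zero. Take the class made of the marked pairs with these multiplicities, and swap the pairs one at a time. Each step gives an earlier class, yet we return to the first one. This is impossible.

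Hence $r=r_\omega$ for a weight $\omega$. Since $r$ satisfies (\ref{eqn:main}), Theorem~\ref{thm:main} shows that $\omega$ has no hexagon.\qed

\section{Proof of Theorem~\ref{thm:roots}}

(a) If all parts of $m$ are unit vectors, then $\rho_m$ is an isomorphism. So $B_{\dd}=\Lambda_{\dd}$ is a polynomial ring, and Proposition~\ref{prop:three} applies.

(b) Call a set of positive roots {\bf good} if it contains the simple roots and has an admissible order with $I_m=J_m$ for all $m$ and $c_{vv}=0$ for all $v$. The set of simple roots is good. We show that a good set $U$ which omits a positive root $\theta$ can be enlarged. Note that $1\in I_m$ if and only if $m$ is the first of its dimension.

The first $m\in\NN^U$ of dimension $\theta$ has $r_\prec(m)=0$ and at least two parts. Two of its parts $u,v$ add up to a root $w$. Indeed, this holds whenever a root $\theta$ is a sum of two or more positive roots. If there are more than two summands, one of them, say $\gamma$, has $(\theta,\gamma)>0$. Then $\theta-\gamma$ is a root, and we induct.

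We have $u\ne v$ since the system is reduced, and $c_{uv}=0$. So $\{u,v\}$ is the first of its dimension, and admissibility gives $w\notin U$.

For a multiset $m'$ on $U\cup\{w\}$, let $m$ be obtained by replacing each $w$ by $u$ and $v$. Order the $m'$ first by $m$, and then by decreasing $m'_w$. This order is preserved by addition. We have $\rho_{m'}=\sigma_{m'}\circ\rho_m$, where $\sigma_{m'}$ identifies $m'_w$ variables of $u$ with as many variables of $v$. For fixed $m$, the $\sigma_{m'}$ are the restriction maps for lacing diagrams with two columns, tensored with an identity map. The last of them is the identity. None of them kills $\Delta_m$, since $c_{uv}=0$. The case $n=2$ of Section~\ref{sec:perfect} therefore gives
\[I_{m'}=\sigma_{m'}(\Delta_m)\prod_{a,b}(t_{u,a}-t_{v,b})\cdot\Lambda_{m'}.\]
This is $J_{m'}$ for the constants
\begin{equation}\label{eqn:link}
c'_{uv}=1,\qquad c'_{wx}=c_{ux}+c_{vx}\ \ (x\in U),\qquad c'_{ww}=0,
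\end{equation}
all others being unchanged. In particular $1\in I_{m'}$ when $|m'|=1$, so the new order is admissible. Thus $U\cup\{w\}$ is good.\qed

\begin{example}
In type $A_4$, apply (\ref{eqn:link}) successively to the pairs
\begin{gather*}
\{[1,1],[2,2]\},\quad \{[3,3],[4,4]\},\quad \{[1,2],[3,4]\},\\
\{[2,2],[3,3]\},\quad \{[1,2],[3,3]\},\quad \{[2,2],[3,4]\}.
\end{gather*}
The resulting statistic is $r_\omega+m_{[1,3]}m_{[2,4]}$, where $\omega$ is the weight of Example~\ref{exa:hex}. So the identity that failed there becomes true when one pair is counted twice. Even in type $A$, Theorem~\ref{thm:roots} covers exponents beyond those of Theorem~\ref{thm:main}.\qed
\end{example}

\end{document}
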